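# The joint Burke theorem by wrapping time around a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draief, Mairesse and O'Connell proved that the departures from a stationary M/M/1 or Geom/Geom/1 queue, marked by the times spent at the back of the queue, have the same law as the arrivals marked by the service times. We give one short proof for both queues. On a circle, the map from input to time-reversed output is a volume-preserving involution. It conserves the number of customers and the total work, and the likelihood of the input depends on nothing else. Letting the circle grow gives the theorem. We also give a short self-contained proof of their companion theorem on the first and last rows of the RSK tableau.

## 1. Introduction

### 1.1 The theorems

Let $G=\mathbb R$ or $\mathbb Z$. An *input* is a set $X=\{(A_n,s_n):n\in\mathbb Z\}\subset G^2$, where the arrival times $A_n$ increase strictly from $-\infty$ to $\infty$ and the service times $s_n$ are positive. As in [DMO], the numbering of a marked point process matters only up to a shift. Put

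$$
F(j,n)=A_j+s_j+\dots+s_n,\qquad D_n=\sup_{j\le n}F(j,n),\qquad r_n=\min(D_n,A_{n+1})-A_n. \tag{1}
$$

In the single-server FIFO queue, $D_n$ is the departure time of customer $n$, and $r_n$ is the time this customer spends at the very back of the queue. The main theorem of [DMO] is the following.

**Theorem 1** ([DMO, §§4.1–4.2]). *Let the $s_n$ be i.i.d. and independent of the arrivals. Suppose that either*

* *$G=\mathbb R$, the arrivals form a Poisson process of rate $\alpha$, and $s_n$ is exponential of rate $\beta$, with $0<\alpha<\beta$; or*
* *$G=\mathbb Z$, the arrivals form a Bernoulli process of parameter $p$, and $P(s_n=i)=q(1-q)^{i-1}$ for $i\ge1$, with $0<p<q<1$.*

*Then the marked point processes $\{(D_n,r_n)\}$ and $\{(A_n,s_n)\}$ have the same law.*

In both cases the strong law of large numbers gives $F(j,n)\to-\infty$ as $j\to-\infty$, so the supremum in (1) is almost surely attained.

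The companion theorem is deterministic. Fix nonnegative integers $u(n,j)$ for $1\le n\le N$ and $1\le j\le K$.

In a saturated tandem of $K$ queues with service times $u(n,j)$, customer $n$ leaves queue $j$ at time

$$
D(n,j)=\max\{D(n-1,j),D(n,j-1)\}+u(n,j),\qquad D(0,j)=D(n,0)=0. \tag{2}
$$

In a saturated tandem of $K$ stores, the first store has infinite stock and the others start empty. In slot $n$, store $K+1-j$ meets as much as it can of a request $u(n,j)$. What it releases reaches the next store in slot $n+1$. Its total release in slots $1,\dots,n$ is therefore

$$
R(n,j)=\min\{R(n-1,j)+u(n,j),\;R(n-1,j+1)\}, \tag{3}
$$

where $R(0,j)=0$ for $j\le K$ and $R(n,K+1)=\infty$.

Let $\Pi$ be the set of paths from $(1,1)$ to $(N,K)$ with steps $(1,0)$ and $(0,1)$. Let $\widetilde\Pi$ be the set of paths in the same box that have one point on each antidiagonal $n+j=K+1,\dots,N+1$, with $j$ weakly decreasing. Their steps are $(1+i,-i)$ with $i\ge0$. If $N<K$, we take only the empty path, of weight $0$.

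**Theorem 2** ([DMO, §5.3]). *Let $w=w_1\cdots w_N$, where $w_n=1^{u(n,1)}\cdots K^{u(n,K)}$. Let $(\lambda_1,\dots,\lambda_K)$ be the shape of the tableau obtained from $w$ by row insertion. Then*

$$
\lambda_1=\max_{\pi\in\Pi}\sum_{(n,j)\in\pi}u(n,j)=D(N,K),\qquad
\lambda_K=\min_{\pi\in\widetilde\Pi}\sum_{(n,j)\in\pi}u(n,j)=R(N,1).
$$

### 1.2 Previous proofs

Theorem 1 extends results of Burke [Bu] and of Bedekar and Azizoğlu [BA]. In [DMO] the exponential case is proved from the reversibility of the stationary queue-length process, following Reich [Re]. The geometric case has a separate proof, by decomposition into independent busy periods and a zigzag process.

The shortest later approach that I know comes from last-passage percolation; see Balázs, Cator and Seppäläinen [BCS, §4], and also [FS, Lemma B.2] and [BEMSS, Lemma 4.5]. To reach Theorem 1, it needs four ingredients:

1. the explicit equilibrium law of the sojourn time $v_n=D_n-A_n$;
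2. the invariance of a product law under $(v,a,s)\mapsto\big(s+(v-a)^+,\,s+(a-v)^+,\,v\wedge a\big)$;
3. an induction that propagates independence from customer to customer;
4. a passage, such as Palm inversion, from customer-indexed sequences to time-stationary point processes.

Martin [Ma] treats a larger family of batch queues by checking detailed balance, again with an explicit equilibrium law.

In Theorem 2, the statement about $\lambda_1$ is classical and goes back to Schensted [Sc]. For $\lambda_K$, the proof in [DMO] quotes O'Connell's description of the whole tableau [OC, Theorem 3.1], converts it to a path formula, and then computes the stock levels. Greene's theorem [Gr] and the matrix calculus of Noumi and Yamada [NY] are other routes to the last row.

### 1.3 What is new

The theorems are those of [DMO]. The contribution is their proofs.

The proof of Theorem 1 uses none of the four ingredients above, no Markov process and no regeneration. It treats both queues at once and gives the time-stationary statement directly. From probability it needs only the density of the input in a bounded window and the law of large numbers.

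The proof of Theorem 2 quotes no result about RSK beyond the fact that row insertion produces a tableau. It rests on one observation: a single bump does not change the action of a word on the stores.

Several underlying ideas are known. Time reversal exchanges the input and output of a queue [Re, OC, DMO], and Prabhakar and Gallager [PG] used the resulting bijection in an entropy argument. Burke properties for a periodic Pitman transform of sequences were proved by Corwin, Gu and Sorensen [CGS] and by Engel et al. [E+]. The latter also use periodization to obtain invariances on the full line. Here we periodize time rather than the customer index, which is what removes the Palm step. The action of rows in Section 3 is a min-plus form of the bidiagonal matrices of [NY], and proving invariance under bumping is the method of Knuth [Kn] and Greene [Gr].

## 2. Proof of Theorem 1

Let $\Phi(X)=\{(-D_n,r_n)\}$ be the time-reversed output. The law of the input is invariant under time reversal, so it suffices to show that $\Phi(X)$ has the law of $X$.

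By (1),

$$
s_n=D_n-\max(A_n,D_{n-1}),\qquad r_n=\min(D_n,A_{n+1})-A_n. \tag{4}
$$

These two equations are exchanged by the substitution

$$
(A_n,s_n,D_n,r_n)\ \longmapsto\ (-D_{-n},\,r_{-n},\,-A_{-n},\,s_{-n}). \tag{5}
$$

### Step 1. On a circle, $\Phi$ is an involution that conserves work

For integers $T,k\ge1$, let $\Omega_{T,k}$ be the set of inputs with

$$
A_{n+k}=A_n+T,\qquad s_{n+k}=s_n,\qquad L:=s_1+\dots+s_k<T.
$$

For such an input,

$$
F(j-k,n)=F(j,n)-(T-L). \tag{6}
$$

So only the last $k$ terms of the supremum in (1) matter, and $D_{n+k}=D_n+T$.

Moreover, $D$ is the only solution of the first equation in (4) with this periodicity. Indeed, iterating that equation for a solution $D'$ gives

$$
D'_n=\max\Big\{D'_{m-1}+s_m+\dots+s_n,\ \max_{m\le j\le n}F(j,n)\Big\},
$$

and the first term tends to $-\infty$ as $m\to-\infty$, because $L<T$.

The minimum and maximum of two numbers add up to their sum, so (4) gives

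$$
r_n-s_{n+1}=(A_{n+1}-A_n)-(D_{n+1}-D_n).
$$

Summing over a period yields $r_1+\dots+r_k=L$. Also $r_n>0$ and $D$ is strictly increasing. Hence $\Phi(X)$ lies in $\Omega_{T,k}$ and has the same work $L$.

By the symmetry (5) and the uniqueness just proved, the input $\Phi(X)$ has departure times $-A_{-n}$ and output marks $s_{-n}$. Thus $\Phi(\Phi(X))=X$.

### Step 2. On a circle, $\Phi$ preserves the law

Fix an integer $b\ge1$. As coordinates on $\Omega_{T,k}$, use the ordered arrival times and the service times of the $k$ customers arriving in the window $W=(b-T,b]$. This identifies $\Omega_{T,k}$ with a subset of $G^{2k}$, carrying counting or Lebesgue measure, which we call volume.

The involution $\Phi$ preserves volume. For $G=\mathbb Z$, every bijection does. For $G=\mathbb R$, it is computed by finitely many additions, subtractions and comparisons, including reduction modulo $T$ and sorting. So it is piecewise affine with integer matrices. Since $\Phi$ is injective, its determinant on each full-dimensional piece is a nonzero integer. Hence $\operatorname{vol}\Phi(B)\ge\operatorname{vol}B$ for every Borel set $B$, and applying this to $\Phi(B)$ gives equality.

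Now let $X$ be the random input of Theorem 1, and let $X_T$ be its restriction to $W$, repeated with period $T$. In the two cases, the density of $X_T$ on $\Omega_{T,k}$ is

$$
e^{-\alpha T}(\alpha\beta)^k e^{-\beta L}\qquad\text{or}\qquad (1-p)^{T-k}(pq)^k(1-q)^{L-k}.
$$

It depends only on $T$, $k$ and $L$, all of which $\Phi$ conserves. Put $X_T'=\Phi(X_T)$ if $0<L<T$, and $X_T'=X_T$ otherwise. We have shown that

$$
X_T'\ \text{has the same law as}\ X_T. \tag{7}
$$

### Step 3. Let the circle grow

Keep $b$ fixed and let $T\to\infty$. Almost surely $L/T$ tends to $\alpha/\beta$ or $p/q$. So $T-L\to\infty$, and $X'_T=\Phi(X_T)$ for all large $T$.

Number the customers of $X_T$ so that those in $W$ keep their numbers from $X$, and mark its variables with a superscript $T$. Let $\ell$ be the last customer arriving by time $b$, and fix $n\le\ell$. Take $T$ large enough that $n$ is in the window and $L<T$.

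If $j\le n$ is in the window, then $F^T(j,n)=F(j,n)$. If $j$ is earlier, then by (6)

$$
F^T(j,n)\le F^T(j,\ell)\le D_\ell-(T-L)\longrightarrow-\infty .
$$

Since the supremum defining $D_n$ is attained, $D^T_n=D_n$ for all large $T$.

Choose $m<\ell$ with $D_m<-b$, which is possible since $D_m\le D_\ell-s_{m+1}-\dots-s_\ell$. For all large $T$ we have $D^T_n=D_n$ for $m\le n\le\ell$. In both queues, only these customers can leave during $[-b,b]$. The marks of those who do also agree. This is clear for $n<\ell$, and if $D_\ell\le b$, then customer $\ell$ has mark $D_\ell-A_\ell$ in both queues.

So almost surely, for all large $T$, we have $X'_T=\Phi(X)$ and $X_T=X$ on the time interval $[-b,b]$. By (7), the restrictions of $\Phi(X)$ and $X$ to $[-b,b]$ have the same law. Since $b$ is arbitrary, the theorem follows. ∎

## 3. Proof of Theorem 2

A *row* is a weakly increasing word, possibly empty. Inserting a letter $x$ into a row replaces the leftmost letter $y>x$ by $x$, and the bumped letter $y$ is inserted into the next row. If there is no such $y$, then $x$ is appended.

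**The path formulas.** Unrolling (2) gives the maximum over $\Pi$.

For (3), note that $R(n,j)=0$ when $n+j\le K$, since then

$$
0\le R(n,j)\le R(n-1,j+1)\le\dots\le R(0,n+j)=0.
$$

Unroll (3) from $(N,1)$ until this region is reached. Each move either stays on its antidiagonal and increases $j$ at no cost, or pays $u(n,j)$ and drops to the next antidiagonal with $j$ unchanged. The possible sets of points paid for are exactly the paths in $\widetilde\Pi$. This gives the minimum formula.

**The first row** (the classical argument). Let $c(n,j)$ count the entries $\le j$ in the first row after $w_1\cdots w_n$ is inserted. Just before the letters $j$ of $w_n$ are inserted, exactly the first $c(n,j-1)$ boxes hold letters $<j$, and $w_n$ has touched no other box of this row. So the row then has $\max\{c(n,j-1),c(n-1,j)\}$ entries $\le j$. Each inserted $j$ adds one such entry, and larger letters add none. Thus $c$ satisfies (2), and $\lambda_1=c(N,K)=D(N,K)$.

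**The last row.** Consider integer vectors $z_1\le\dots\le z_K$, with $z_j=\infty$ for $j>K$. Let the letter $j$ act by replacing $z_j$ with $\min(z_j+1,z_{j+1})$, and let words act letter by letter from left to right. A row $\rho$ with $\rho_j$ letters $j$ updates $z_j$ before $z_{j+1}$, so

$$
(z\rho)_j=\min\{z_j+\rho_j,\ z_{j+1}\}.
$$

This is recursion (3). Hence $R(N,1)=(\mathbf 0w)_1$, where $\mathbf 0$ is the zero vector. For two rows $\rho$ and $\sigma$,

$$
(z\rho\sigma)_j=\min\big\{z_j+\rho_j+\sigma_j,\ \ z_{j+1}+\min(\rho_{j+1},\sigma_j),\ \ z_{j+2}\big\},
$$

with $\rho_{K+1}=0$. So the action of a pair of rows depends only on its total letter counts and its *overlaps* $\min(\rho_{j+1},\sigma_j)$.

Suppose that inserting $x$ into $\rho$ bumps $y$ and leaves $\rho'$. The pairs of rows $(\rho,x)$ and $(y,\rho')$ have the same total letter counts. They also have the same overlaps. Indeed, $\rho$ contains $y$, $\rho'$ contains $x$, and neither contains a letter strictly between $x$ and $y$. So for both pairs the $j$-th overlap is $1$ if $(x,y)=(j,j+1)$, and $0$ otherwise. Therefore *$\rho x$ and $y\rho'$ act identically.*

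Let $P^1,\dots,P^K$ be the rows of the final tableau, from top to bottom. Row insertion turns $w$ into the word $P^K\cdots P^1$ by a sequence of replacements $\rho x\to y\rho'$. Hence

$$
R(N,1)=(\mathbf 0\,P^K\cdots P^1)_1 .
$$

Apply the path formula to this word of $K$ rows. Each path is now a single point $(K+1-j,j)$, so

$$
R(N,1)=\min_{1\le j\le K}\#\{\text{letters } j \text{ in } P^j\}.
$$

The first $\lambda_K$ columns of the tableau all read $1,2,\dots,K$, and $P^K$ has only $\lambda_K$ boxes. So this minimum is $\lambda_K$. ∎
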